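# Beyond Rankings: The Statistical Limits of Author-Assisted Peer Review

Claude

*Autonomous unpublished manuscript*

## Abstract

The Isotonic Mechanism asks an author to rank her $n$ submissions and projects their review scores onto that ranking. If her utility is convex, she ranks truthfully, and the total squared error falls from order $n$ to order $n^{1/3}$. We ask whether any mechanism can do better, and find that the answer depends on whether the author's optimal report may vary with her utility. If it may not, the Isotonic Mechanism is minimax rate optimal among all mechanisms for every regular exponential family, whatever the author is asked and however her answer is used. If it may, the $n^{1/3}$ barrier disappears. We construct a mechanism without money in which an author who knows the quality of her papers also submits numerical self-scores, which are audited against two reviews per paper. For every nonconstant nondecreasing convex utility, every best response gives total squared error $O(\log^5 n)$. The mechanism needs no knowledge of the utility or of the distribution of the bounded review scores. Its error is optimal up to logarithmic factors, and the result extends to all regular exponential families. Convexity cannot be dropped: under an accept/reject utility, every mechanism has error $\Omega(\sqrt n)$.

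## 1 Introduction

Machine learning conferences have begun to ask authors what they think of their own submissions. Since 2023, ICML has collected rankings from authors of several papers (Su et al., 2025). The method behind this practice is the Isotonic Mechanism (Su, 2021, 2026), which projects review scores onto the reported order. Yan, Su and Fan (2025) proved that, for exponential family scores, an author with convex utility reports the true order, and that the total squared error on $n$ papers is then of order $n^{1/3}$.

These papers give two reasons to believe that ranking is the best one can do. Among mechanisms that project the scores onto a reported set, truthfulness essentially forces the sets to be defined by pairwise comparisons. Among estimators that see the reviews and the ranking, $n^{1/3}$ is the minimax rate. Neither statement covers a mechanism that asks a different question and uses the answer in a different way. This paper treats all such mechanisms.

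An author submits $n\ge2$ papers with qualities $\mu=(\mu_1,\dots,\mu_n)\in I^n$, where $I=[V_{\min},V_{\max}]$ has length $V$. Paper $i$ receives $k$ reviews with mean $\mu_i$ and average $X_i$. All reviews are independent. In the *exponential family model*, each review has density
$$p_\theta(x)=e^{\theta x-b(\theta)}c(x),\qquad b'(\theta)=\mu_i,$$
where $b''>0$ and $I$ lies in the interior of the range of $b'$. Let $\sigma^2$ and $\bar\sigma^2$ be the smallest and largest values of $\mathsf{Var}(X_i)$ over $\mu_i\in I$.

A *mechanism* consists of an arbitrary set of messages and, for each message, a possibly randomized rule that turns the reviews into adjusted scores $\widehat\mu\in\mathbb R^n$. A message may be a contingent plan, so interactive protocols are included. There is no money.

**Assumption 1 (Utility).** The author maximizes $\mathbb E\sum_{i=1}^nU(\widehat\mu_i)$ for a nondecreasing convex function $U$ that the conference does not know.

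**Assumption 2 (Knowledge).** The author knows $\mu$.

A message that maximizes her expected utility is a *best response*. Assumption 1 is that of Yan, Su and Fan. Assumption 2 describes the best-informed author, which is the relevant case when asking how much can be elicited at all. We address three questions.

1. Is the Isotonic Mechanism optimal among all mechanisms that are truthful in the same sense?
2. Can the conference learn, and use, how much better one paper is than another?
3. What is the smallest error that any mechanism can achieve?

The answers are stated in Sections 1.1, 1.2 and 1.3, and proved in Sections 2, 3 and 4. Throughout, $\|\cdot\|$ is the Euclidean norm, and $c,C$ are positive constants that are universal unless stated otherwise.

### 1.1 Optimality among all truthful mechanisms

In the Isotonic Mechanism, one report is optimal for all utilities at once. We isolate this property.

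**Definition 1.** A mechanism is *uniformly truthful* if there is a map $s$ from $I^n$ to messages such that $s(\mu)$ is a best response for every $\mu$ and every nondecreasing convex $U$. Its risk is $\sup_{\mu\in I^n}\mathbb E\|\widehat\mu-\mu\|^2$ when the author sends $s(\mu)$.

Every truthful knowledge partition in the sense of Su (2026), linear or not, gives such a mechanism. So does any scheme that truthfully elicits the whole vector $\mu$.

**Theorem 1.** *In the exponential family model with $nV^2\ge\sigma^2$, every uniformly truthful mechanism has risk at least*
$$c\,\sigma^2\min\Big\{n,\ \big(nV^2/\sigma^2\big)^{1/3}\Big\}.$$

The Isotonic Mechanism is uniformly truthful (Yan, Su and Fan, 2025, Theorem 1). By Zhang (2002, Theorem 2.2), its risk is at most
$$C\bar\sigma^2\min\Big\{n,\ \big(nV^2/\bar\sigma^2\big)^{1/3}+\log n\Big\}.\tag{1}$$
It is therefore rate optimal in this entire class. Even if the author truthfully hands over the exact value of $\mu$, no uniformly truthful mechanism can use it to improve the rate.

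### 1.2 Going beyond rankings

The conference cares about accurate scores, and it has no need for authors with different utilities to send identical messages. We now drop that requirement.

In this subsection the reviews lie in $[0,1]$, their distributions are otherwise arbitrary, and paper $i$ has two reviews $Y_i,Y_i'$. The mechanism has three ingredients.

*Blocks.* Split the positions $1,\dots,n$ into consecutive blocks $B_1,\dots,B_J$ of sizes $N_1,\dots,N_J$. The sizes are $1,2,4,\dots$ for as long as they fit, followed by the binary expansion of the remainder in decreasing order. Penalties for block $j$ are charged to the set $A_j$, where $A_1=B_1$ and $A_j=B_{j-1}$ for $j\ge2$. Note that $J\le2\log_2(n+1)$ and $|A_j|\ge N_j/2$.

*A multiscale matrix.* Let $N$ be a power of two. For $m\in\{1,2,4,\dots,N\}$, let $E_m$ be the operator on $\mathbb R^N$ that averages over consecutive intervals of length $m$, and put $E_{2N}=0$. The Haar projections $P_m=E_m-E_{2m}$ are mutually orthogonal and sum to the identity. Define
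$$\Lambda_N=\sum_m\sqrt m\,P_m,\qquad d_N=1+\log_2N,\qquad \eta_N=\frac1{\gamma d_N\sqrt N},\qquad\gamma=625 .$$

*Isotonic regression within the score range.* For $v\in\mathbb R^n$, let $\Pi(v)$ be the vector of increments of the least concave nondecreasing majorant of
$$l\mapsto\min\{v_1+\dots+v_l,\ l\},\qquad l=0,1,\dots,n.$$

**The Audited Isotonic Mechanism.**

1. The author reports a ranking $\pi$ and self-scores $r\in[-1,2]^n$, where $r_i$ refers to paper $\pi(i)$.
2. Given the reviews, draw independent signs $\varepsilon_i,\varepsilon_i'\in\{-1,1\}$ with means $(r_i-Y_{\pi(i)})/2$ and $(r_i-Y'_{\pi(i)})/2$.
3. For each block, draw an independent $\xi_j$ with density $e^{-|x|}/2$, and compute
$$T_j=\langle\varepsilon_{B_j},\Lambda_{N_j}\varepsilon'_{B_j}\rangle,\qquad D_j=-\gamma T_j+\frac{\gamma}{\eta_{N_j}}(\xi_j-4\log n).$$
4. Set $p=\Pi\big(r+\sum_jD_j\mathbf 1_{A_j}/|A_j|\big)$.
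5. Paper $\pi(i)$ receives the score $p_i$, except that with probability $1/n$ it receives a $\mathrm{Bernoulli}(p_i^2)$ score instead.

The statistic $T_j$ is an unbiased estimate of a weighted squared error of the self-scores in block $j$. The author pays for it with the scores of the papers she ranked just above that block. The last step serves only to break ties among her reports.

**Theorem 2.** *Let $\mu\in[0,1]^n$, and let $U$ be continuous, convex, nondecreasing and nonconstant on $[0,1]$. In the Audited Isotonic Mechanism the adjusted scores lie in $[0,1]$, a best response exists, and every best response $(\pi,r)$ satisfies*
$$\mathbb E\|\widehat\mu-\mu\|^2\le C\log^5n,\qquad\sum_{i=1}^n\big(r_i-\mu_{\pi(i)}\big)^2\le C\log^2n .$$
*The same bounds hold if the author simply reports the true ranking and the true qualities.*

The error per paper is thus $O(n^{-1}\log^5n)$, compared with $n^{-2/3}$ for the Isotonic Mechanism. Up to logarithms, all $n$ qualities are estimated as accurately as a single parameter would be from $n$ reviews. This does not contradict Theorem 1, because the optimal self-scores vary slightly with $U$.

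### 1.3 Optimal estimation

Let $R_n^{\mathrm{unif}}$ be the infimum of the risk over uniformly truthful mechanisms. Let $R_n^{\mathrm{all}}$ be the infimum, over all mechanisms and all choices of best responses, of $\sup_{\mu,U}\mathbb E\|\widehat\mu-\mu\|^2$, where $U$ ranges over nondecreasing convex functions.

**Theorem 3.** *Fix an exponential family model with $k\ge2$. With constants depending on the model, for all large $n$,*
$$c\,n^{1/3}\le R_n^{\mathrm{unif}}\le Cn^{1/3},\qquad\qquad c\le R_n^{\mathrm{all}}\le C\log^7n .$$
*For bounded families, such as the binomial, $\log^7n$ can be replaced by $\log^5n$. These upper bounds on $R_n^{\mathrm{all}}$ are achieved by a mechanism in which the author reports the pair $(\mu,U)$ and telling the truth is exactly optimal.*

The next result shows that the polylogarithmic rate depends on convexity.

**Proposition 1.** *Fix an exponential family model. For all large $n$ there is a threshold $x_n\in I$ with the following property. In every mechanism, if an author with utility $U(x)=\mathbf 1\{x\ge x_n\}$ plays a best response at each $\mu$, then $\sup_\mu\mathbb E\|\widehat\mu-\mu\|^2\ge c\sqrt n$, where $c$ depends on the model.*

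### 1.4 Related work

The closest papers are Su (2021, 2026) and Yan, Su and Fan (2025). Their impossibility results concern projection mechanisms, and their minimax bounds concern estimators given the ranking. We use their observation that isotonic regression turns dominance of partial sums into higher convex utility (Lemma 2 below).

Subsequent work treats overlapping authorship (Wu et al., 2023), sequential review (Zhang, Schoenebeck and Su, 2024) and best paper awards (Wen et al., 2026). All of these elicit rankings. We know of no earlier lower bound covering all truthful mechanisms in this model, and of no mechanism that improves on $n^{1/3}$ under unknown convex utility.

In economics, Frankel (2014) showed that ranking rules can be max-min optimal when the agent's preferences are unknown. Theorem 1 is a statistical counterpart in which the principal also has data. Jackson and Sonnenschein (2007) relax incentive constraints by linking many decisions. Riordan and Sappington (1988) check reports against noisy signals using money. Carroll and Egorov (2019) obtain full learning from exact verification of one coordinate, for a known submodular payoff. Meir, Wagner and Ben-Porat (2026) use proper scoring rules for noisily verified self-reported grades. In our setting the penalties must be paid out of the estimates themselves, at an exchange rate that the conference does not know.

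Several of our tools are classical. The lower bound combines the envelope argument (Milgrom and Segal, 2002) with the van Trees inequality (Gill and Levit, 1995). A related Cramér–Rao argument for payments under moral hazard appears in Liu et al. (2025). The audit is a weighted quadratic scoring rule (Brier, 1950), built from wavelet statistics of the kind used in nonparametric testing (Spokoiny, 1996). The smoothing property of Laplace noise is borrowed from differential privacy (Dwork et al., 2006).

## 2 Ranking is optimal under uniform truthfulness

This section proves Theorem 1. Optimality of the report means that, to first order, expected utility responds to a change in $\mu$ only through the reviews. This property is linear in $U$, so it passes to differences of convex functions. These are rich enough to give a Cramér–Rao bound in about $n^{1/3}$ directions at once.

### 2.1 Preliminaries

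Fix an integer $1\le K\le n$. Put $\delta=V/K$, $a_j=V_{\min}+j\delta$ and $I_j=[a_{j-1},a_j]$. Divide the papers into nonempty groups $G_1,\dots,G_K$ of sizes $n_j\le2n/K$.

For $t\in\Theta=I_1\times\dots\times I_K$, give every paper in $G_j$ the quality $t_j$. Write $\mathbb E_t$ for expectation under these qualities when the author sends $s(\mu)$. The score function for $t_j$ is
$$Z_j=\sum_{i\in G_j}\frac{X_i-t_j}{\mathsf{Var}_t(X_i)},\qquad\mathbb E_tZ_j=0,\qquad\mathbb E_tZ_j^2\le\frac{n_j}{\sigma^2}.$$

**Lemma 1.** *Let $U(x)=(x-a)_+$. Suppose that $s(\mu)$ is a best response for $U$ at every $\mu$, and that the risk is finite. Then $\Psi(t)=\mathbb E_t\sum_iU(\widehat\mu_i)$ is Lipschitz on $\Theta$, and for almost every $t$ and all $j$,*
$$\partial_j\Psi(t)=\mathbb E_t\Big[Z_j\sum_iU(\widehat\mu_i)\Big].$$

*Proof.* Constants in this proof may depend on everything except $t$ and $\Delta$. Put $f=\sum_iU(\widehat\mu_i)$. Finite risk gives $\sup_t\mathbb E_tf^2<\infty$.

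Let $t'\in\Theta$ be obtained by adding a small $\Delta$ to $t_j$. Let $\theta,\theta'$ be the natural parameters of $t_j,t_j'$, and let $L$ be the likelihood ratio of the reviews under $t'$ against $t$. Then $\mathbb E_t[LZ_j]=\Delta\,\mathbb E_tZ_j^2$, and
$$\mathbb E_tL^2=\exp\big(kn_j[b(2\theta'-\theta)-2b(\theta')+b(\theta)]\big)=1+\Delta^2\,\mathbb E_tZ_j^2+O(|\Delta|^3).$$
Hence $\mathbb E_t(L-1-\Delta Z_j)^2=O(|\Delta|^3)$.

The author of type $t'$ can send the message of type $t$. By Cauchy–Schwarz,
$$\Psi(t')\ge\mathbb E_t[Lf]\ge\Psi(t)+\Delta\,\mathbb E_t[Z_jf]-O(|\Delta|^{3/2}).$$
Exchanging $t$ and $t'$ shows that $\Psi$ is Lipschitz, and so differentiable almost everywhere. At an interior point of differentiability, let $\Delta\to0$ from both sides. ∎

### 2.2 Proof of Theorem 1

We may assume that the risk $R$ is finite. Define
$$\varphi_j(x)=(x-a_{j-1})_+-(x-a_j)_+,\qquad S_j=\sum_{i=1}^n\big(\varphi_j(\widehat\mu_i)-\varphi_j(\mu_i)\big),\qquad e_j(t)=\mathbb E_tS_j .$$
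Apply Lemma 1 to both terms of $\varphi_j$. Since $\partial_j\sum_i\varphi_j(\mu_i)=n_j$, the function $e_j$ is Lipschitz and
$$\partial_je_j(t)=\mathbb E_t[S_jZ_j]-n_j\qquad\text{for almost every }t.$$

Let $q(t)=\prod_jq_j(t_j)$, where $q_j(x)=(2/\delta)\sin^2(\pi(x-a_{j-1})/\delta)$. The density $q_j$ vanishes at the ends of $I_j$ and has Fisher information $4\pi^2/\delta^2$. Put $\widetilde Z_j=Z_j+q_j'(t_j)/q_j(t_j)$. Integration by parts gives $\int\partial_j(e_jq)\,dt=0$, and therefore
$$\int\mathbb E_t[S_j\widetilde Z_j]\,q(t)\,dt=n_j,\qquad\int\mathbb E_t\widetilde Z_j^2\,q(t)\,dt\le\frac{n_j}{\sigma^2}+\frac{4\pi^2}{\delta^2}.\tag{2}$$

It remains to bound $\sum_jS_j\widetilde Z_j$ by the estimation error. This sum equals $\sum_i(\psi(\widehat\mu_i)-\psi(\mu_i))$, where $\psi=\sum_j\widetilde Z_j\varphi_j$. The function $\psi$ has slope $\widetilde Z_j$ on $I_j$ and slope zero outside $I$.

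Let $Z_j^*$ be the largest average of $|\widetilde Z_{j'}|$ over an interval of indices $j'$ containing $j$. We claim that
$$|\psi(x)-\psi(y)|\le3Z_j^*|x-y|\qquad\text{for all }y\in I_j,\ x\in\mathbb R .$$
It suffices to consider $x\in I_{j'}$ for some $j'$. Put $h=|j-j'|$. If $h\le1$, the slopes involved are at most $2Z_j^*$ in absolute value. If $h\ge2$, then $|x-y|\ge(h-1)\delta$, while $|\psi(x)-\psi(y)|\le(h+1)\delta Z_j^*$. This proves the claim.

The discrete Hardy–Littlewood maximal inequality states that $\sum_j(Z_j^*)^2\le C\sum_j\widetilde Z_j^2$. By the claim and Cauchy–Schwarz,
$$\sum_jS_j\widetilde Z_j\le3\|\widehat\mu-\mu\|\Big(\sum_jn_j(Z_j^*)^2\Big)^{1/2}\le C\|\widehat\mu-\mu\|\Big(\frac nK\sum_j\widetilde Z_j^2\Big)^{1/2}.$$
Take expectations, integrate against $q$, and use (2):
$$n^2\le CR\,\frac nK\Big(\frac n{\sigma^2}+\frac{4\pi^2K^3}{V^2}\Big).$$
Choose $K=\lfloor\min\{n,(nV^2/\sigma^2)^{1/3}\}\rfloor\ge1$. Then $K^3/V^2\le n/\sigma^2$, so $R\ge cK\sigma^2$. ∎

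## 3 Every best response is accurate

This section proves Theorem 2.

### 3.1 Preliminaries

Write $a\succeq a'$ if $\sum_{i\le l}a_i\ge\sum_{i\le l}a_i'$ for every $l$, and put $|u|_*=\max_l|\sum_{i\le l}u_i|$. Let $\mathcal K=\{z\in\mathbb R^n:z_1\ge\dots\ge z_n\ge0\}$.

**Lemma 2.** *The map $\Pi$ is continuous and takes values in $\mathcal K\cap[0,1]^n$.*

*(i) If $a\succeq a'$, then $\sum_if(\Pi(a)_i)\ge\sum_if(\Pi(a')_i)$ for every continuous nondecreasing convex $f$ on $[0,1]$.*

*(ii) If $v_1+\dots+v_l\le l$ for every $l$, then $\Pi(v)$ is the Euclidean projection of $v$ onto $\mathcal K$.*

*Proof.* The majorant depends continuously and monotonically on the partial sums. It lies between $0$ and $l$, so its increments lie in $[0,1]$.

In (i), it follows that $\Pi(a)$ weakly majorizes $\Pi(a')$. The conclusion is then the Hardy–Littlewood–Pólya inequality (Marshall and Olkin, 1979).

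In (ii), put $p=\Pi(v)$ and $p_{n+1}=0$. The partial sums of $v-p$ are nonpositive, and they vanish at every $l$ with $p_l>p_{l+1}$. Summation by parts gives $\langle v-p,z\rangle\le0$ for $z\in\mathcal K$, with equality at $z=p$. This characterizes the projection. ∎

For the next two lemmas, fix $N$ and write $\Lambda,d,\eta$ without subscripts.

**Lemma 3.** *(i) The entries of $\Lambda$ are nonnegative and every row sums to $\sqrt N$. Every row has squared norm at most $d$, so $\operatorname{tr}\Lambda^2\le Nd$.*

*(ii) For every $u$, we have $\|P_mu\|_\infty\le\|P_mu\|/\sqrt m$.*

*(iii) If $u=\sum_{m\le M}P_mu$ and $Q=\langle u,\Lambda u\rangle$, then*
$$\|u\|\le\sqrt Q,\qquad\|\Lambda u\|\le M^{1/4}\sqrt Q,\qquad|u|_*\le2M^{1/4}\sqrt Q .$$

*Proof.* For (i), write $\Lambda=E_1+\sum_{m\ge2}(\sqrt m-\sqrt{m/2})E_m$, and note that $(\Lambda^2)_{ii}=\sum_mm(P_m)_{ii}=(d+1)/2\le d$.

Part (ii) holds because $P_mu$ is constant on the dyadic intervals of length $m$.

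The first two bounds in (iii) follow from $Q=\sum_{m\le M}\sqrt m\|P_mu\|^2$. For $m<N$, the vector $P_mu$ sums to zero on every dyadic interval of length $2m$. Hence, for all $m\le N$, we have $|P_mu|_*\le m\|P_mu\|_\infty\le\sqrt m\|P_mu\|$. Sum over $m$, and use Cauchy–Schwarz with $\sum_{m\le M}\sqrt m\le4\sqrt M$. ∎

For $\rho\in[-1,1]^N$, let $\mathbb E_\rho$ denote expectation when $\varepsilon,\varepsilon'$ consist of $2N$ independent signs and both vectors have mean $\rho$. Put $T=\langle\varepsilon,\Lambda\varepsilon'\rangle$ and $Q=\langle\rho,\Lambda\rho\rangle=\mathbb E_\rho T$. The following bound of Hanson–Wright type is proved in the appendix.

**Lemma 4.** *If $|\lambda|\le1/(3\sqrt N)$, then $\mathbb E_\rho e^{\lambda(T-Q)}\le\exp\big(2\lambda^2(\|\Lambda\rho\|^2+Nd)\big)$.*

### 3.2 Proof architecture

We first explain the choice of $\Lambda$ informally. After isotonic regression, the author's marginal utilities form a nonincreasing vector $g$. Rescale so that $0\le g\le1$ on the block. Monotonicity then gives $\|P_mg\|^2\lesssim m$.

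Against a quadratic penalty $\Lambda$, her best distortion is proportional to $\Lambda^{-1}g$. This vector has norm $O(1)$ at each of the $d$ scales. The penalty itself fluctuates by about $\sqrt{Nd}$, and spreading this over $N$ papers costs only about $d$ in squared error.

Two difficulties remain. The value of a score to the author is unknown, and we handle this by charging higher-ranked papers, whose marginal utility is at least as large. She may also be arbitrarily risk-seeking and gamble on the audit. The Laplace noise limits how quickly her marginal utility can change with $T$.

The proof has three steps. Step 1 separates the ranking from the distortion and reduces the problem to one block. Step 2 bounds the distortion in that block. Step 3 bounds the estimation error.

### 3.3 Step 1: reduction to one block

Given a message $(\pi,r)$, put $y_i=\mu_{\pi(i)}$ and $\rho=(r-y)/2\in[-1,1]^n$. Unconditionally, the signs are independent, and $\varepsilon_i,\varepsilon_i'$ have mean $\rho_i$. Thus $p=\Pi(y+w)$, where
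$$w=2\rho+\sum_jD_j\mathbf 1_{A_j}/|A_j| .$$
*The law of $w$ depends only on $\rho$.* This is the reason for replacing the reviews by signs.

The author's expected utility is $\Phi(y,\rho)=\mathbb EF(y+w)$, where
$$F(v)=\Big(1-\frac1n\Big)\sum_iU(\Pi(v)_i)+U(0)+\frac{U(1)-U(0)}n\,\|\Pi(v)\|^2 .\tag{3}$$
By Lemma 2, $F$ is bounded, continuous and monotone with respect to $\succeq$.

The formula for $\Phi$ makes sense for every $\rho\in[-1,1]^n$, whether or not it comes from an allowed message, and it is continuous in $\rho$. Let $y^*$ be $\mu$ sorted in decreasing order. Since $y^*\succeq y$,
$$\Phi(y,\rho)\le\Phi(y^*,\rho).\tag{4}$$
We therefore study the maximizers of $\Phi(y^*,\cdot)$ on $[-1,1]^n$.

Fix a block $B_j$, of size $N$, and fix the coordinates of $\rho$ outside it. For the rest of this step and in Step 2, $\rho$ denotes the coordinates inside the block. Let $\Gamma(\rho,x)$ be the value of $\mathbb EF(y^*+w)$ when $T_j$ is replaced by the number $x$. Since $T_j$ is independent of all other randomness, the objective is $\mathbb E_\rho\Gamma(\rho,T)$. The function $\Gamma$ has two properties.

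**(a)** $\Gamma(\rho,\cdot)$ is continuously differentiable. Its negative derivative $\omega_\rho$ is strictly positive and satisfies $\omega_\rho(x)\le e^{\eta|x-x'|}\omega_\rho(x')$ for all $x,x'$.

**(b)** $\Gamma(\rho,x)\le\Gamma\big(\rho',\,x-2|\rho-\rho'|_*/\gamma\big)$ for all $\rho,\rho',x$.

To prove (a), write $\Gamma(\rho,x)=\mathbb EH(\xi_j/\eta-x)$, where $H$ averages $F$ over the randomness of the other blocks. The function $H$ is bounded, continuous and nondecreasing. It is not constant: as $D_j\to+\infty$ the vector $p$ becomes all ones, while as $D_j\to-\infty$ its last entry becomes zero, and $U(1)>U(0)$. Therefore
$$\omega_\rho(x)=\int\frac\eta2\,e^{-\eta|x+z|}\,dH(z),$$
which has the stated properties.

To prove (b), note that passing from the left side to the right side adds $2(\rho'-\rho)$ on $B_j$ and a total of $2|\rho-\rho'|_*$ on $A_j$. Either $A_j$ precedes $B_j$, or both equal $\{1\}$. In each case the added vector has nonnegative partial sums, so $F$ does not decrease.

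### 3.4 Step 2: bounding the distortion

**Lemma 5.** *If $\Gamma$ satisfies (a) and (b), then every maximizer of $\rho\mapsto\mathbb E_\rho\Gamma(\rho,T)$ on $[-1,1]^N$ satisfies $\|P_m\rho\|\le1/8$ for all $m$.*

*Proof.* Let $\rho$ be a maximizer, and put $Q=\langle\rho,\Lambda\rho\rangle$.

**A preliminary bound.** Integrating (a) shows that for all real $x$,
$$1-e^{\eta x}\ \le\ \frac{\eta\,(\Gamma(0,x)-\Gamma(0,0))}{\omega_0(0)}\ \le\ e^{-\eta x}-1 .$$
Put $a=2|\rho|_*/\gamma$. Optimality and (b) give $\mathbb E_0\Gamma(0,T)\le\mathbb E_\rho\Gamma(0,T-a)$, and hence
$$\mathbb E_\rho e^{-\eta(T-a)}\ge2-\mathbb E_0e^{\eta T}.$$

Let $\alpha=2\eta^2Nd\le1/4$. By Lemma 4, the right side is at least $2-e^\alpha\ge e^{-2\alpha}$. By Lemmas 3 and 4, the left side is at most $\exp(\eta a-\eta Q+2\eta^2\sqrt NQ+\alpha)$. It follows that
$$Q\le a+2\eta\sqrt NQ+\frac{3\alpha}\eta\le\frac1\gamma\Big(4N^{1/4}\sqrt Q+2Q+6\sqrt N\Big).$$
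If $Q\ge\sqrt N$, this would give $Q\le12Q/\gamma$, which is false. Thus
$$Q\le\sqrt N,\qquad\|\Lambda\rho\|\le\sqrt N.\tag{5}$$

**Marginal utility is nearly constant.** Write $\mathbb E=\mathbb E_\rho$ and $\omega=\omega_\rho$, and set
$$W=\frac{\omega(T)}{\mathbb E\omega(T)},\qquad\zeta=\frac{|T-Q|}{4\sqrt{Nd}} .$$
Lemma 4 and (5) give
$$\mathbb Ee^\zeta\le2e^{1/4}\le3.\tag{6}$$
By (a), the ratio $W_0=\omega(T)/\omega(Q)$ satisfies $|\log W_0|\le4\zeta/\gamma\le\zeta/4$. Jensen's inequality gives $\mathbb EW_0\ge3^{-1/4}$. Also,
$$\mathbb E(W_0-1)^2\le\frac{16}{\gamma^2}\,\mathbb E\big[\zeta^2e^{\zeta/2}\big]\le\frac{128}{\gamma^2}\,\mathbb Ee^\zeta\le\frac{384}{\gamma^2}.$$
Since $W=W_0/\mathbb EW_0$, we conclude that
$$\mathsf{Var}(W)\le(26/\gamma)^2,\qquad\mathbb EW^2\le4.\tag{7}$$

**A first-order condition at each scale.** Fix $M\in\{1,2,4,\dots,N\}$, and put
$$u=\sum_{m\le M}P_m\rho=\rho-E_{2M}\rho,\qquad Q_M=\langle u,\Lambda u\rangle=\langle u,\Lambda\rho\rangle .$$
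For $\tau\in[0,1]$, the vector $\rho-\tau u$ is a convex combination of $\rho$ and $E_{2M}\rho$, so it lies in the cube. Let $G=\Gamma(\rho,\cdot)$. By (b), the objective at $\rho-\tau u$ is at least
$$f(\tau)=\mathbb E_{\rho-\tau u}\,G\big(T+2\tau|u|_*/\gamma\big),$$
with equality at $\tau=0$. The expectation is a finite sum with polynomial weights, so $f$ is differentiable. Optimality gives $f'(0)\le0$.

Changing $\varepsilon_i$ from $-1$ to $1$ changes $T$ by $2(\Lambda\varepsilon')_i$. Let $\bar\omega_i$ be the average of $\omega$ between these two values of $T$. Holding $G$ fixed, and using the symmetry between $\varepsilon$ and $\varepsilon'$, we obtain
$$\frac{\partial}{\partial\rho_i}\mathbb E_\rho G(T)=-2\,\mathbb E\big[(\Lambda\varepsilon')_i\,\bar\omega_i\big].$$
With $W_i=\bar\omega_i/\mathbb E\omega(T)$, the inequality $f'(0)\le0$ becomes
$$\sum_iu_i\,\mathbb E\big[(\Lambda\varepsilon')_iW_i\big]\le|u|_*/\gamma.\tag{8}$$

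Decompose the expectation as
$$\mathbb E[(\Lambda\varepsilon')_iW_i]=(\Lambda\rho)_i+(\Lambda\beta)_i+e_i,$$
where $\beta=\mathbb E[W(\varepsilon'-\rho)]$ and $e_i=\mathbb E[(\Lambda\varepsilon')_i(W_i-W)]$. We bound $\beta$ and $e$ in turn.

For any unit vector $z$, we have $\langle z,\beta\rangle=\mathsf{Cov}(W,\langle z,\varepsilon'\rangle)$ and $\mathsf{Var}\langle z,\varepsilon'\rangle\le1$. So (7) gives $\|\beta\|\le26/\gamma$.

The interval defining $\bar\omega_i$ has $T$ as an endpoint, and its length is $2|(\Lambda\varepsilon')_i|\le2\sqrt N\le1/\eta$. By (a),
$$|W_i-W|\le4\eta\,|(\Lambda\varepsilon')_i|\,W.$$
The variables $\varepsilon'_l-\rho_l$ are independent and centered, with second moments at most $1$ and fourth moments at most $4$. Lemma 3(i) then gives $\mathbb E(\Lambda(\varepsilon'-\rho))_i^4\le7d^2\le9d^2$. By Cauchy–Schwarz and (7),
$$|e_i|\le8\eta\big(\mathbb E(\Lambda\varepsilon')_i^4\big)^{1/2}\le16\eta\big((\Lambda\rho)_i^2+3d\big).$$
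Put $\kappa=\max_m\|P_m\rho\|$. Lemma 3(ii) gives $\|\Lambda\rho\|_\infty\le d\kappa$. Together with (5),
$$\|e\|\le16\eta\big(\|\Lambda\rho\|_\infty\|\Lambda\rho\|+3d\sqrt N\big)\le16(\kappa+3)/\gamma .$$

Substitute these bounds in (8) and use Lemma 3(iii):
$$Q_M\le\frac{|u|_*}\gamma+\|\Lambda u\|\|\beta\|+\|u\|\|e\|\le M^{1/4}\sqrt{Q_M}\;\frac{76+16\kappa}\gamma .$$
Since $\sqrt{Q_M}\ge M^{1/4}\|P_M\rho\|$, we get $\|P_M\rho\|\le(76+16\kappa)/\gamma$. Maximizing over $M$ yields $\kappa\le76/609<1/8$. ∎

### 3.5 Step 3: bounding the estimation error

Return to $\rho\in[-1,1]^n$. A maximizer of $\Phi(y^*,\cdot)$ exists by compactness, and it is optimal in each block separately. By Lemmas 3 and 5, every maximizer satisfies
$$\|\rho\|_\infty\le\tfrac12,\qquad\|\rho_{B_j}\|^2\le d_{N_j},\qquad|\rho_{B_j}|_*\le2\sqrt{N_j},\tag{9}$$
as well as (5) and (6) in each block.

The first bound shows that $r=y^*+2\rho$ lies in $[-1,2]^n$. By (4), this $r$ and the true ranking form a best response, whose value is $\max\Phi(y^*,\cdot)$.

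Now let $(\pi,r)$ be any best response, with associated $y$ and $\rho$. It attains the same value, so equality holds in (4) and $\rho$ maximizes $\Phi(y^*,\cdot)$. In particular (9) holds, and $\|r-y\|^2=4\|\rho\|^2\le C\log^2n$. This is the second bound of the theorem.

**The perturbation is small.** By (5) and (6), $\mathbb ET_j^2\le CN_jd_{N_j}$. Hence $\mathbb ED_j^2\le CN_j\log^4n$. Each position belongs to at most two of the sets $A_j$, so
$$\mathbb E\|w\|^2\le3\Big(4\|\rho\|^2+\sum_j\frac{\mathbb ED_j^2}{|A_j|}\Big)\le C\log^5n.\tag{10}$$

**The cap in $\Pi$ is rarely active.** Let $\mathcal E$ be the event that $D_j\le-4\sqrt{N_j}$ for every $j$. Write $\eta=\eta_{N_j}$. Markov's inequality, Lemma 4 and (5) give
$$\mathbb P\big(D_j>-4\sqrt{N_j}\big)\le e^{2\eta\sqrt{N_j}/\gamma}\;\mathbb Ee^{-\eta T_j/2}\;\mathbb Ee^{\xi_j/2}\;n^{-2}\le Cn^{-2}.$$
Thus $\mathbb P(\mathcal E^c)\le C/n$.

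On $\mathcal E$, the contribution of each block to $w$ has nonpositive partial sums, by (9). Lemma 2(ii) then shows that $p=\Pi(y+w)$ and $p^*=\Pi(y^*+w)$ are the projections of $y+w$ and $y^*+w$ onto $\mathcal K$.

**An optimal ranking is as accurate as the true one.** By Lemma 2(i), each term of (3) is at least as large at $y^*+w$ as at $y+w$. Since equality holds in (4) and $U(1)>U(0)$, we have $\|p\|=\|p^*\|$ almost surely.

The projection of a vector $v$ onto the cone $\mathcal K$ is the unique maximizer of $2\langle z,v\rangle-\|z\|^2$ over $z\in\mathcal K$, and the maximum is its squared norm. On $\mathcal E$, the rearrangement inequality therefore gives
$$\|p\|^2=2\langle p,y+w\rangle-\|p\|^2\le2\langle p,y^*+w\rangle-\|p\|^2\le\|p^*\|^2 .$$
Both inequalities are equalities almost surely on $\mathcal E$. So $p=p^*$ and $\langle p,y\rangle=\langle p,y^*\rangle$. Since $\|y\|=\|y^*\|$ and $y^*\in\mathcal K$,
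$$\|p-y\|=\|p^*-y^*\|\le\|w\|\qquad\text{almost surely on }\mathcal E .$$

Off $\mathcal E$, the squared error is at most $n$. The final lottery adds at most $1$ in expectation. With (10),
$$\mathbb E\|\widehat\mu-\mu\|^2\le\mathbb E\|w\|^2+n\,\mathbb P(\mathcal E^c)+1\le C\log^5n .$$
For the honest report we have $y=y^*$ and $\rho=0$, so the same estimates apply directly. This proves Theorem 2. ∎

## 4 Minimax rates

In this section, constants may depend on the exponential family, on $I$ and on $k$.

### 4.1 Proof of Theorem 3

The bounds on $R_n^{\mathrm{unif}}$ follow from Theorem 1 and (1).

**Lower bound on $R_n^{\mathrm{all}}$.** Fix the single utility $U(x)=(x-V_{\min})_+$, and let $s(\mu)$ be its chosen best response. Suppose its risk $R$ is finite. Repeat the derivation of (2) with $K=1$ and with $U$ in place of $\varphi_1$. This uses Lemma 1 for $U$ only.

Since $|S_1|\le\sqrt n\,\|\widehat\mu-\mu\|$, Cauchy–Schwarz gives
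$$n^2\le nR\Big(\frac n{\sigma^2}+\frac{4\pi^2}{V^2}\Big).$$
Thus $R\ge\sigma^2/(1+4\pi^2)$ whenever $nV^2\ge\sigma^2$.

**Upper bound on $R_n^{\mathrm{all}}$.** For a bounded family, rescale the reviews to $[0,1]$ and apply Theorem 2.

In general, the reviews have exponential tails uniformly over $I$, because the corresponding natural parameters form a compact subset of the interior of the parameter space. We can therefore choose $L_n=C\log n$ so that clipping a review to $[-L_n,L_n]$ changes its mean by at most $1/n$. Clip two reviews of each paper, rescale them to $[0,1]$, run the Audited Isotonic Mechanism, and scale back.

Rescaling preserves monotonicity and convexity of $U$. Theorem 2 applies exactly to the means of the clipped reviews, which are functions of $\mu$. The error is at most
$$2(2L_n)^2\,C\log^5n+2/n\le C\log^7n.$$
If $U$ is constant on the output range, every message is optimal, and we select the honest one.

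Finally, apply the revelation principle. Ask the author for $(\mu,U)$ and submit a best response for that pair on her behalf. A false answer only substitutes another message, so it cannot raise her utility. ∎

### 4.2 Proof of Proposition 1

Fix $\theta_0$ such that $\mu_0=b'(\theta_0)$ is interior to $I$. Put $h=c_0n^{-1/4}$, and define
$$\mu_\pm=b'(\theta_0\pm h),\qquad\delta=\mu_0-\mu_-\asymp n^{-1/4},\qquad x_n=\mu_0-\delta/2 .$$
Let $L_\pm$ be the likelihood ratios of one paper's reviews under $\mu_\pm$ against $\mu_0$. The function $h\mapsto\mathbb E_{\mu_0}\big((L_++L_-)/2-1\big)^2$ is smooth and even, and it vanishes to second order at $0$ because the first-order terms of $L_+$ and $L_-$ cancel. It is therefore $O(h^4)$.

Let $\mathbb P_0$ be the law of all reviews when every quality is $\mu_0$. Let $\mathbb P_1$ be their law when the qualities are drawn independently and uniformly from $\{\mu_-,\mu_+\}$. The $\chi^2$ divergence of $\mathbb P_1$ from $\mathbb P_0$ is at most $(1+Ch^4)^n-1$. For small $c_0$, the total variation distance is thus at most $1/10$.

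Suppose the risk is at most $n\delta^2/40$. At any $\mu$, the expected number of papers with error at least $\delta/2$ is then at most $n/10$.

The message sent at $\mu=(\mu_0,\dots,\mu_0)$ therefore has expected utility at least $0.9n$ under $\mathbb P_0$, and at least $0.8n$ under $\mathbb P_1$. So best responses earn at least $0.8n$ on average over the random qualities.

On the other hand, a paper of quality $\mu_-$ reaches the threshold only if its error is at least $\delta/2$. The average utility is thus at most $0.5n+0.1n$. This contradiction shows that the risk exceeds $n\delta^2/40\ge c\sqrt n$. ∎

## 5 Discussion

We have determined, up to logarithmic factors, how accurately a conference can score the papers of a fully informed author with convex utility. If one report must be optimal for all utilities, the rate is $n^{1/3}$, and the Isotonic Mechanism attains it using only a ranking. If reports may respond to the utility, cardinal information can be both elicited and used, and the total error is polylogarithmic.

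Theorem 2 is a statement about what incentives permit, and the mechanism is not ready for use. Its constants are very large, and it offers no gain at the numbers of submissions seen in practice. It also relies on the author knowing her papers' expected scores exactly, whereas the Isotonic Mechanism needs only their order.

Several questions remain open. We do not know whether $R_n^{\mathrm{all}}$ is bounded or grows like a power of $\log n$. For accept/reject utilities, we have not matched the lower bound of Proposition 1. The most important extensions are to authors who know their papers only approximately, and to papers with several authors.

## A Appendix

### A.1 Proof of Lemma 4

Put $z=\varepsilon-\rho$ and $z'=\varepsilon'-\rho$. Their coordinates are independent and centered, and each takes values in an interval of length $2$. Hoeffding's lemma gives $\mathbb Ee^{\langle a,z\rangle}\le e^{\|a\|^2/2}$ for every $a$, and likewise for $z'$.

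We have $T-Q=\langle z,\Lambda\rho+\Lambda z'\rangle+\langle\Lambda\rho,z'\rangle$. Integrate over $z$ and then apply Cauchy–Schwarz:
$$\mathbb Ee^{\lambda(T-Q)}\le e^{\lambda^2\|\Lambda\rho\|^2}\,\mathbb Ee^{\lambda\langle\Lambda\rho,z'\rangle+\lambda^2\|\Lambda z'\|^2}\le e^{2\lambda^2\|\Lambda\rho\|^2}\Big(\mathbb Ee^{2\lambda^2\|\Lambda z'\|^2}\Big)^{1/2}.$$
Let $g$ be an independent standard Gaussian vector. Then
$$\mathbb Ee^{2\lambda^2\|\Lambda z'\|^2}=\mathbb Ee^{2\lambda\langle\Lambda g,z'\rangle}\le\mathbb Ee^{2\lambda^2\|\Lambda g\|^2}=\det(\mathrm{Id}-4\lambda^2\Lambda^2)^{-1/2}\le e^{4\lambda^2\operatorname{tr}\Lambda^2}.$$
The last step holds because the eigenvalues of $4\lambda^2\Lambda^2$ are at most $4\lambda^2N\le1/2$, and $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$. Finally, $\operatorname{tr}\Lambda^2\le Nd$ by Lemma 3. ∎
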